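# A short proof that symmetric formal Fourier–Jacobi series converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruinier and Raum proved independently that every vector valued symmetric formal Fourier–Jacobi series of genus 2 is the expansion of a Siegel modular form. We give a proof of about one page. Convergence follows from a single inequality for the coefficients of a Jacobi form, whose proof uses only the Fourier integral and the fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. All weights and representations, and both cuspidal and non-cuspidal series, are treated at once. With Dirichlet's approximation theorem added, the argument works in every genus.

## 1. Introduction

### The theorem

Write $e(s)=e^{2\pi i s}$, and let $\mathbb H_g$ be the Siegel upper half space. The metaplectic group $\Gamma^{(g)}$ consists of the pairs $(G,\alpha)$, where $G=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in \mathrm{Sp}_g(\mathbb Z)$ and $\alpha$ is a holomorphic square root of $\det(CZ+D)$.

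Let $k\in\frac12\mathbb Z$. Let $\rho$ be a unitary representation of $\Gamma^{(g)}$ on a finite dimensional space $V$ with norm $|\cdot|$, trivial on some congruence subgroup. For $g\ge2$, the space $M_k^{(g)}(\rho)$ consists of the holomorphic functions $f:\mathbb H_g\to V$ such that
$$
f(GZ)=\alpha(Z)^{2k}\rho(G,\alpha)f(Z) \tag{1}
$$
for all $(G,\alpha)\in\Gamma^{(g)}$.

Take $g=2$ and write $Z=\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$ as $(\tau,z,\tau')$. The Jacobi group is the subgroup of $\Gamma^{(2)}$ generated by the lifts of the standard matrices which send $Z$ to
$$
\Big(\gamma\tau,\ \frac{z}{c\tau+d},\ \tau'-\frac{cz^2}{c\tau+d}\Big),\qquad
(\tau,\ z+\lambda\tau,\ \tau'+2\lambda z+\lambda^2\tau),\qquad
(\tau,\ z+\mu,\ \tau'). \tag{2}
$$
Here $\gamma\in\mathrm{SL}_2(\mathbb Z)$ has bottom row $(c,d)$, and $\lambda,\mu\in\mathbb Z$. The factors $\det(CZ+D)$ are $c\tau+d$, $1$ and $1$.

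A *Jacobi form* of weight $k$, index $m\ge0$ and type $\rho$ is a holomorphic function
$$
\phi_m(\tau,z)=\sum_{\substack{n,r\in\mathbb Q\\ n\ge0,\ r^2\le4nm}}a(n,r,m)\,e(n\tau+rz),\qquad a(n,r,m)\in V,
$$
on $\mathbb H_1\times\mathbb C$ such that $\phi_m(\tau,z)e(m\tau')$ satisfies (1) for the Jacobi group.

Let $\delta=(\operatorname{diag}(W,W),i)\in\Gamma^{(2)}$ with $W=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This element exchanges $\tau$ and $\tau'$. A formal series $\sum_{m\ge0}\phi_m(\tau,z)e(m\tau')$ of Jacobi forms, with rational indices allowed, is a *symmetric formal Fourier–Jacobi series* if
$$
a(n,r,m)=i^{2k}\rho(\delta)\,a(m,r,n)\qquad\text{for all } n,r,m. \tag{3}
$$

**Theorem 1** ([Br, Theorem 1.2], [R1]). *Every symmetric formal Fourier–Jacobi series of weight $k$ and type $\rho$ converges absolutely and locally uniformly on $\mathbb H_2$. It is the Fourier–Jacobi expansion of an element of $M_k^{(2)}(\rho)$.*

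### Earlier proofs

Aoki [Ao] treated the trivial representation, using Taylor expansions of Jacobi forms and a comparison of dimension formulas. Ibukiyama, Poor and Yuen [IPY] extended this to small paramodular levels. Bruinier [Br] deduced Theorem 1 from Aoki's theorem, using global generation of coherent sheaves on the Satake compactification and the classification of fixed divisors. Raum's proof [R1] uses asymptotic dimension estimates.

Bruinier and Raum [BR1] proved the theorem in every genus. They first show that formal series are algebraic over the ring of modular forms, and then deduce convergence. For developments of this method see [AIP, R2], and for cohomological approaches see [BR2, Fl, Fa].

The most elementary earlier proof that I know is Pollack's. It was given for Siegel cusp forms in [P1], and for holomorphic forms on many tube domains in [P2]. Even in genus 2, it has four parts:

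1. a quantitative Sturm bound, which controls a cusp form by its coefficients below a suitable cut-off;
2. reduction theory for the Fourier indices $T$;
3. an induction over ranges of $\det T$, giving polynomial growth;
4. a separate passage from cuspidal to general series, using the Koecher principle.

### What is new

The contribution of this note is the proof. It rests on the inequality
$$
\sup_{n,r}|a(n,r,m)|\,x^{n+5m}\ \le\ C\sum_{n,r}|a(n,r,m)|\,x^{5n+m}\,x^{n+m},
$$
valid for every $x<1$ close to $1$, with $C$ independent of $m$. The symmetry (3) exchanges the exponents $n+5m$ and $5n+m$. The spare factor $x^{n+m}$ then forces the left side to stay bounded as $m\to\infty$, which is enough for convergence.

This choice of unequal exponential weights replaces all four parts above. There is no cut-off, no reduction of binary forms, and no distinction between singular and non-singular indices. The proof also uses no theta decomposition, dimension estimate, auxiliary modular form or algebraic geometry, and it does not assume the scalar case.

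Two underlying ideas come from earlier work. Using (3) to control the low coefficients of $\phi_m$ by forms of smaller index goes back to Aoki. Proving convergence by a self-improving form of Hecke's coefficient estimate is Pollack's idea.

Apart from Fourier series of periodic holomorphic functions, the proof of Theorem 1 uses two textbook facts (see [Kl, §3]).

* **(A)** Every $\mathrm{SL}_2(\mathbb Z)$-orbit in $\mathbb H_1$ contains a point of imaginary part at least $\sqrt3/2$.
* **(B)** The group $\mathrm{Sp}_g(\mathbb Z)$ is generated by the integral translations and $J=\left(\begin{smallmatrix}0&-1_g\\1_g&0\end{smallmatrix}\right)$.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement that extends it to every genus.

## 2. Proof of Theorem 1

Since $\rho$ has finite image, there is an integer $N\ge1$ such that every $\phi_m$ has period $N$ in $\tau$ and in $z$. Together with (3), this shows that the coefficients are supported on
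$$
\Lambda=\{(n,r,m)\in(\tfrac1N\mathbb Z)^3:\ n,m\ge0,\ r^2\le4nm\}.
$$
All sums and suprema below are restricted to $\Lambda$.

Fix $0<\varepsilon\le1/14$, so that $12\varepsilon<\sqrt3/2$, and put $x=e^{-2\pi\varepsilon}<1$. Since $|r|\le n+m$ on $\Lambda$,
$$
\sum_{n,r,m}x^{n+m}<\infty. \tag{4}
$$

### Step 1. An inequality for a single Jacobi form

**Lemma 2.** *For every $m$, the left side of the following inequality is finite, and*
$$
\sup_{n,r}|a(n,r,m)|\,x^{n}\ \le\ \varepsilon^{-|k|}\sum_{n,r}|a(n,r,m)|\,x^{6n-3m}.
$$

*Proof.* Write $v=\operatorname{Im}\tau$ and $y=\operatorname{Im}z$, and put
$$
\Phi(\tau,z)=|\phi_m(\tau,z)|\,e^{-2\pi my^2/v}=|\phi_m(\tau,z)e(m\tau')|\,e^{2\pi m\det(\operatorname{Im}Z)/v}.
$$
The maps (2) preserve $\det(\operatorname{Im}Z)/v$, and $\rho$ is unitary. Hence
$$
\Phi\Big(\gamma\tau,\frac z{c\tau+d}\Big)=|c\tau+d|^k\,\Phi(\tau,z),\qquad \Phi(\tau,z+\lambda\tau)=\Phi(\tau,z). \tag{5}
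$$

The Fourier integral over $\tau\in i\varepsilon+[0,N]$ and $z\in[0,N]$ shows that $|a(n,r,m)|x^n$ is at most the maximum of $\Phi$ on this compact set. In particular, the left side is finite.

Given a point $(\tau,z)$ of this set, use (A) to choose $\gamma$ with
$$
\operatorname{Im}\gamma\tau=\varepsilon/|c\tau+d|^2\ge\sqrt3/2.
$$
Then $|c\tau+d|<1$. This forces $c\neq0$, so $|c\tau+d|\ge\varepsilon$. Apply the first identity in (5), and then the second with a suitable $\lambda$. This gives
$$
|a(n,r,m)|\,x^n\le\varepsilon^{-|k|}\sup\{\Phi(\tau,z):\ v\ge\sqrt3/2,\ |y|\le v/2\}. \tag{6}
$$

In the region on the right put $t=y/v$, so that $|t|\le\frac12$. The Fourier expansion gives
$$
\Phi(\tau,z)\le\sum_{n,r}|a(n,r,m)|\,e^{-2\pi vQ(t)},\qquad Q(t)=n+rt+mt^2.
$$
Each polynomial $Q$ is nonnegative on $\mathbb R$, and therefore
$$
Q(t)=\tfrac12Q(2t)+\tfrac n2-mt^2\ \ge\ \tfrac n2-\tfrac m4 .
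$$
Thus $vQ(t)\ge12\varepsilon Q(t)\ge\varepsilon(6n-3m)$, that is, $e^{-2\pi vQ(t)}\le x^{6n-3m}$. With (6), this proves the lemma. ∎

### Step 2. Convergence

For $m\in\frac1N\mathbb Z_{\ge0}$ put
$$
b_m=\sup_{n,r}|a(n,r,m)|\,x^{n+5m}<\infty .
$$
For all $(n,r,m)\in\Lambda$ we have
$$
|a(n,r,m)|\,x^{5n+m}\le b_{\min(n,m)}. \tag{7}
$$
If $n\ge m$, this holds because $5n+m\ge n+5m$. If $n<m$, it holds because $|a(n,r,m)|=|a(m,r,n)|$ by (3).

Multiply Lemma 2 by $x^{5m}$ and insert (7):
$$
b_m\le\varepsilon^{-|k|}\sum_{n,r}|a(n,r,m)|\,x^{5n+m}\,x^{n+m}\le s_m\max_{n\le m}b_n,
\qquad s_m=\varepsilon^{-|k|}\sum_{n,r}x^{n+m}.
$$
By (4) there is an $m_0$ such that $s_m<1$ for all $m>m_0$. For such $m$ we must have $b_m\le\max_{n<m}b_n$, since otherwise $0<b_m\le s_mb_m$. By induction, every $b_m$ is at most $B_\varepsilon:=\max_{n\le m_0}b_n$. In other words,
$$
|a(n,r,m)|\le B_\varepsilon\,x^{-n-5m}.
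$$

Suppose that $\operatorname{Im}Z\ge6\varepsilon1_2$. The matrix $T=\left(\begin{smallmatrix}n&r/2\\r/2&m\end{smallmatrix}\right)$ is positive semidefinite, so $\operatorname{tr}(T\operatorname{Im}Z)\ge6\varepsilon(n+m)$. Hence
$$
|a(n,r,m)\,e(n\tau+rz+m\tau')|\le B_\varepsilon\,x^{5n+m}\le B_\varepsilon\,x^{n+m}.
$$
By (4), the series $f(Z)=\sum a(n,r,m)e(n\tau+rz+m\tau')$ converges absolutely and uniformly on this set. Since $\varepsilon$ can be arbitrarily small, it converges absolutely and locally uniformly on $\mathbb H_2$. So $f$ is holomorphic and has Fourier–Jacobi coefficients $\phi_m$.

### Step 3. Modularity

The elements of $\Gamma^{(2)}$ for which $f$ satisfies (1) form a subgroup. It contains the Jacobi group, term by term, and in particular the element $(1,-1)$. It contains $\delta$ by (3).

Its image in $\mathrm{Sp}_2(\mathbb Z)$ therefore contains the integral translations of $\tau$ and $z$ and, by conjugation with $\delta$, those of $\tau'$. The image also contains the embedded matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ and its $\delta$-conjugate, whose product is $J$. By (B), the subgroup is all of $\Gamma^{(2)}$. Thus $f\in M_k^{(2)}(\rho)$, and Theorem 1 is proved. ∎

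## 3. Supplement: arbitrary genus

Let $g\ge2$ and $N\ge1$. Now let $\Lambda$ be the set of positive semidefinite symmetric $g\times g$ matrices with entries in $\frac1N\mathbb Z$. Write $T[X]={}^tXTX$, and let $M(T)$ be the lower right block of $T$ of size $g-1$. Write $Z=\left(\begin{smallmatrix}\tau&{}^tz\\z&\tau'\end{smallmatrix}\right)$ with $\tau\in\mathbb H_1$ and $z\in\mathbb C^{g-1}$. Embed $\Gamma^{(1)}$ in $\Gamma^{(g)}$ by the first formula in (2), with $z\,{}^tz$ in place of $z^2$.

**Theorem 3.** *Suppose that $a:\Lambda\to V$ has the following two properties.*

1. *For all $U\in\mathrm{GL}_g(\mathbb Z)$ and $\omega$ with $\omega^2=\det U$,*
$$
a(T)=\omega^{2k}\rho\big(\operatorname{diag}(U,{}^tU^{-1}),\omega\big)\,a(T[U]).
$$
2. *For every $M$, the series $f_M(Z)=\sum_{M(T)=M}a(T)e(\operatorname{tr}TZ)$ converges absolutely on $\mathbb H_g$ and satisfies (1) for $\Gamma^{(1)}$.*

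*Then $\sum_Ta(T)e(\operatorname{tr}TZ)$ converges absolutely and locally uniformly to an element of $M_k^{(g)}(\rho)$.*

This recovers the modularity theorem of [BR1] for symmetric formal Fourier–Jacobi series of every cogenus $1\le l\le g-1$, where the cogenus is the size of the index matrices. Indeed, each $f_M$ is a term in the Fourier expansion, with respect to $\tau'$, of a single Fourier–Jacobi term of cogenus $l$. The group $\Gamma^{(1)}$ commutes with translations of $\tau'$, so property 2 holds. Combined with Zhang's work [Zh], the theorem gives Kudla's modularity conjecture for orthogonal groups over $\mathbb Q$, as explained in [BR1].

The only new ingredient needed is a substitute for (7). Put
$$
K=8g,\qquad \ell(T)=\sum_{i=2}^gK^{i-1}T_{ii},\qquad w(T)=T_{11}+\ell(T).
$$
The function $w$ takes the place of $n+5m$. Since $\ell(T)$ depends only on $M=M(T)$, we also write it as $\ell(M)$. Let $\Xi$ be the set of real column vectors $\xi={}^t(1,t_2,\dots,t_g)$ with all $|t_j|\le\frac12$.

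**Lemma 4.** *There is a constant $L>1$, depending only on $g$, with the following property. For all $T\in\Lambda$ and $\xi\in\Xi$ there is a matrix $T'$ in the $\mathrm{GL}_g(\mathbb Z)$-orbit of $T$ such that*
$$
\ell(T')\le\ell(T)\qquad\text{and}\qquad w(T')+\operatorname{tr}T\le\ell(T)+L\,T[\xi].
$$

*Proof.* Put $Q=T[\xi]$, $\ell=\ell(T)$ and $\sigma=\sum_{j\ge2}T_{jj}$, so that $\sigma\le\ell/(8g)$. By Cauchy–Schwarz, $T[\sum y_j]\le g\sum T[y_j]$ for any sum of at most $g$ real vectors. Let $e_1,\dots,e_g$ be the standard basis. From $e_1=\xi-\sum_{j\ge2}t_je_j$ we get
$$
\operatorname{tr}T\le g(Q+\sigma/4)+\sigma\le gQ+\ell/8. \tag{8}
$$

Fix a positive integer $P$ with $P^2\ge2g^2K^{g-1}$, and put $A=P^{2g}$. Dirichlet's simultaneous approximation theorem gives an integer $1\le q\le P^{g-1}$ such that each $qt_j$ is within $1/P$ of an integer. So there is an integral vector $p_g=q\xi+\sum_{j\ge2}\eta_je_j$ with $|\eta_j|\le1/P$. It satisfies
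$$
2gK^{g-1}\,T[p_g]\le P^2\big(q^2Q+P^{-2}\sigma\big)\le AQ+\sigma .
$$

Put $p_j=e_{j+1}$ for $j<g$. The integral vectors $p_1,\dots,p_g$ are linearly independent. Hence $\mathbb Z^g$ has a basis of the form
$$
u_i=\sum_{j\ge i}\theta_{ij}p_j,\qquad 0\le\theta_{ij}\le1.
$$
To obtain it, choose $u_i\in\mathbb Z^g\cap\operatorname{span}_{\mathbb R}(p_i,\dots,p_g)$ with least positive $p_i$-coordinate, and reduce its other coordinates modulo 1.

Let $U$ have columns $u_1,\dots,u_g$. We have $T[u_i]\le g\sum_{j\ge i}T[p_j]$ and $\sum_{i\le j}K^{i-1}\le2K^{j-1}$. Therefore
$$
w(T[U])\le2g\sum_{j=1}^gK^{j-1}T[p_j]\le\frac{2g}{K}\,\ell+AQ+\sigma\le\frac\ell2+AQ. \tag{9}
$$

Take $L=A+2g$. If $AQ\le\ell/2$, let $T'=T[U]$. Then $\ell(T')\le w(T')\le\ell$ by (9), and the second claim follows by adding (8) and (9). If $AQ>\ell/2$, let $T'=T$. Then (8) gives
$$
w(T)+\operatorname{tr}T\le\ell+2\operatorname{tr}T\le\ell+2gQ+\ell/4\le\ell+LQ. \qquad ∎
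$$

*Proof of Theorem 3.* Fix $\varepsilon>0$ with $L\varepsilon\le\sqrt3/2$, and put $x=e^{-2\pi\varepsilon}$. Since $|T_{ij}|\le\operatorname{tr}T$ on $\Lambda$, the sum $\sum_{T\in\Lambda}x^{\operatorname{tr}T}$ is finite.

Write $f_M=\phi_M(\tau,z)e(\operatorname{tr}M\tau')$ and put $\Phi=|\phi_M|\,e^{-2\pi M[y]/v}$. The identities (5) still hold, now with $\lambda\in\mathbb Z^{g-1}$. The first comes from property 2. The second comes from property 1 with $U=\left(\begin{smallmatrix}1&0\\\lambda&1_{g-1}\end{smallmatrix}\right)$, for which $M(T[U])=M(T)$. In both cases we use that the substitution preserves $\operatorname{Im}\tau'-y\,{}^ty/v$.

Hence (6) holds too, by the same proof, with the condition $|y_j|\le v/2$ on each coordinate. In that region the vector $\xi={}^t(1,{}^ty/v)$ lies in $\Xi$, and
$$
\Phi(\tau,z)\le\sum_{M(T)=M}|a(T)|\,e^{-2\pi vT[\xi]}\le\sum_{M(T)=M}|a(T)|\,x^{LT[\xi]}.
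$$

Put $b_M=\sup_{M(T)=M}|a(T)|x^{w(T)}$, which is finite by property 2. By property 1, $|a(T)|$ is constant on $\mathrm{GL}_g(\mathbb Z)$-orbits. So (6) and Lemma 4 give
$$
b_M\le\varepsilon^{-|k|}\sup_{\xi\in\Xi}\sum_{M(T)=M}|a(T)|\,x^{\ell(T)+LT[\xi]}
\le s_M\max_{\ell(M')\le\ell(M)}b_{M'},
$$
where $s_M=\varepsilon^{-|k|}\sum_{M(T)=M}x^{\operatorname{tr}T}$.

We have $s_M<1$ outside a finite set $E$. For any $X\geq 0$, the maximum of $b_M$ over the finite set $\{M:\ell(M)\le X\}$ is therefore either zero or attained in $E$. Thus all $b_M$ are bounded by a constant $B_\varepsilon$, and
$$
|a(T)|\le B_\varepsilon\,x^{-K^{g-1}\operatorname{tr}T}.
$$
On the set $\operatorname{Im}Z\ge(K^{g-1}+1)\varepsilon1_g$, the Fourier series is dominated by $B_\varepsilon\sum x^{\operatorname{tr}T}$. As $\varepsilon$ can be arbitrarily small, it converges absolutely and locally uniformly on $\mathbb H_g$.

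The sum satisfies (1) for $\Gamma^{(1)}$, which contains $(1,-1)$, and for the lifts of $\mathrm{GL}_g(\mathbb Z)$. The $\mathrm{GL}_g(\mathbb Z)$-conjugates of $\tau\mapsto\tau+1$ are the translations by $u\,{}^tu$ with $u\in\mathbb Z^g$ primitive, and these generate all integral translations. The matrix $J$ is a product of $g$ conjugates of the embedded $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ by permutation matrices. By (B), the sum lies in $M_k^{(g)}(\rho)$. ∎

## References

* [Ao] H. Aoki, *Estimating Siegel modular forms of genus 2 using Jacobi forms*, J. Math. Kyoto Univ. 40 (2000), 581–588.
* [AIP] H. Aoki, T. Ibukiyama and C. Poor, *Formal series of Jacobi forms*, arXiv:2412.18746.
* [Br] J. H. Bruinier, *Vector valued formal Fourier–Jacobi series*, Proc. Amer. Math. Soc. 143 (2015), 505–512; arXiv:1303.3699.
* [BR1] J. H. Bruinier and M. Westerholt-Raum, *Kudla's modularity conjecture and formal Fourier–Jacobi series*, Forum Math. Pi 3 (2015), e7. Correction: arXiv:2510.05031.
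* [BR2] J. H. Bruinier and M. Raum, *Formal Siegel modular forms for arithmetic subgroups*, arXiv:2402.06572.
* [Fa] H. Fan, *On the cohomological dimension of Siegel modular varieties and the modularity of formal Siegel modular forms*, arXiv:2511.00799.
* [Fl] M. Flores, *Modularity of formal Fourier–Jacobi series from a cohomological point of view*, arXiv:2411.12691.
* [IPY] T. Ibukiyama, C. Poor and D. S. Yuen, *Jacobi forms that characterize paramodular forms*, arXiv:1209.3438.
* [Kl] H. Klingen, *Introductory Lectures on Siegel Modular Forms*, Cambridge University Press, 1990.
* [P1] A. Pollack, *Automatic convergence for Siegel modular forms*, arXiv:2408.16392.
* [P2] A. Pollack, *Automatic convergence for holomorphic modular forms*, arXiv:2603.00838.
* [R1] M. Raum, *Formal Fourier Jacobi expansions and special cycles of codimension 2*, arXiv:1302.0880.
* [R2] M. Raum, *The geometric unitary Kudla conjecture*, arXiv:2603.04282.
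* [Zh] W. Zhang, *Modularity of generating functions of special cycles on Shimura varieties*, Ph.D. thesis, Columbia University, 2009.
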